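\documentclass[11pt]{article}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\bal}{\boldsymbol\alpha}
\newcommand{\ba}{\mathbf a}
\newcommand{\kk}{\mathbf k}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}

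\title{Asai $L$-functions for ten of Guillera's hypergeometric motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H=H(\bal\,|\,z)$ be the rank five hypergeometric motive attached to one
of Guillera's formulas for $1/\pi^2$. Demb\'el\'e, Panchishkin, Voight and
Zudilin conjectured that its $L$-function is a shifted Dirichlet
$L$-function times the Asai $L$-function of a Hilbert cusp form of weight
$(2,4)$. For ten of the fifteen rational entries of their table we prove
\[
 L(H,s)=\zeta(s-2)\,L(f,s+1,\mathrm{Asai}),
\]
with $f$ a form over $\Q(\sqrt{1-z})$. A finite summation formula gives the
$p$-adic asymptotics of the series truncated at $p^s$. A digit-transfer
operator turns these asymptotics into a Frobenius eigenvalue $p^2$, and the
eigenvalues force a Tate class. The complement of that class is the tensor
induction of a two-dimensional representation, which we prove modular by
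working at $3$, $7$ or $23$. The other five entries remain open.
\end{abstract}

\section{Introduction}

Guillera's formula
\[
 \sum_{n\ge0}\frac{(1/2)_n^5}{n!^5}(20n^2+8n+1)\Bigl(-\frac14\Bigr)^n
 =\frac8{\pi^2}
\]
belongs to a short list of series for $1/\pi^2$ of the shape
\[
 \sum_{n\ge0}A_nz^nP(n),\qquad A_n=\prod_{\alpha\in\bal}\frac{(\alpha)_n}{n!},
\]
where $\bal$ is a multiset of five rational numbers and $P$ is quadratic
\cite{Gu02,Gu11,GZ}. Some of the series diverge and are understood by
analytic continuation. Demb\'el\'e, Panchishkin, Voight and Zudilin
\cite{DPVZ} tabulated the data $(\bal,z)$ and computed the Euler factors
$L_p(X)$ of the motives $H(\bal\,|\,z)$. Their main conjecture is that each of
these motives splits into a twisted Tate motive and the Asai motive of a
Hilbert cusp form of weight $(2,4)$, in the sense that the $L$-functions
agree. Table~\ref{tab:data} lists ten entries, numbered as in \cite{DPVZ}.

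\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{rlccl}
\toprule
entry&$\bal$&$z$&$\Q(\sqrt{1-z})$&$P(n)$\\
\midrule
1&$\frac12,\frac12,\frac12,\frac12,\frac12$&$-1/4$&$\Q(\sqrt5)$&$20n^2+8n+1$\\
2&$\frac12,\frac12,\frac12,\frac12,\frac12$&$-4$&$\Q(\sqrt5)$&$10n^2+6n+1$\\
3&$\frac12,\frac12,\frac12,\frac12,\frac12$&$-1/2^{10}$&$\Q(\sqrt{41})$&$820n^2+180n+13$\\
4&$\frac12,\frac12,\frac12,\frac12,\frac12$&$-2^{10}$&$\Q(\sqrt{41})$&$205n^2+160n+32$\\
5&$\frac12,\frac12,\frac12,\frac13,\frac23$&$27/64$&$\Q(\sqrt{37})$&$74n^2+27n+3$\\
6&$\frac12,\frac12,\frac12,\frac13,\frac23$&$-27$&$\Q(\sqrt7)$&$28n^2+18n+3$\\
7&$\frac12,\frac15,\frac25,\frac35,\frac45$&$-5^5/2^8$&$\Q(\sqrt{69})$&$483n^2+245n+30$\\
8&$\frac12,\frac12,\frac12,\frac14,\frac34$&$1/16$&$\Q(\sqrt{15})$&$120n^2+34n+3$\\
10&$\frac12,\frac13,\frac23,\frac14,\frac34$&$-27/16$&$\Q(\sqrt{43})$&$172n^2+75n+9$\\
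11&$\frac12,\frac13,\frac23,\frac16,\frac56$&$-(3/4)^6$&$\Q(\sqrt{193})$&$1930n^2+549n+45$\\
\bottomrule
\end{tabular}
\caption{The ten entries.}\label{tab:data}
\end{table}

\begin{theorem}\label{thm:main}
Let $(\bal,z)$ be an entry of Table~\ref{tab:data} and put
$F=\Q(\sqrt{1-z})$. There is a Hilbert cuspidal eigenform $f$ over $F$, of
weight $(2,4)$, such that for every good prime $p$
\begin{equation}\label{eq:main}
 L_p(X)=(1-p^2X)\,L_p(f,X/p,\mathrm{Asai}).
\end{equation}
Thus $L(H(\bal\,|\,z),s)=\zeta(s-2)L(f,s+1,\mathrm{Asai})$ away from the bad
primes.
\end{theorem}

By the Asai transfer \cite{Kri}, these motives are therefore automorphic over
$\Q$. We do not determine the level or the central character of $f$. The
theorem does not cover the rational entries 9, 12, 13, 14, 15, or entry 16,
whose argument is irrational.

The evidence in \cite{DPVZ} is numerical, and to our knowledge no entry had
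been proved. Potential automorphy \cite{PT} gives meromorphic continuation
and a functional equation for every rational value of $z\ne0,1$. It does not
detect the special values, and it does not produce a form over $F$. Kerr
\cite{Kerr} has explained identities of Guillera's type in Hodge-theoretic
terms. The known proofs of the series use the Wilf--Zeilberger method
\cite{Gu02,Gu11,ChuZhang,Au}, which Zudilin \cite{Zud} also applied to
congruences for their truncations.

There are four steps. We first show that the sum of the first $p^s$ terms,
divided by $p^{2s}$, has a nonzero $p$-adic limit. These sums are matrix
coefficients of the powers of a compact operator, whose Fredholm determinant
is $L_p$ times an elementary product. Hence $p^2$ is a Frobenius eigenvalue
for almost all $p$. Next, a study of the algebraic monodromy group shows that
the eigenvalues come from a global Tate class. Its orthogonal complement is
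then identified with the tensor induction of a representation $V$ of $G_F$.
Finally we prove $V$ modular. In summary,
\[
 \begin{aligned}
 \text{$p$-adic limit}&\Longrightarrow\text{Frobenius eigenvalue}
 \Longrightarrow\text{Tate class}\\
 &\Longrightarrow\text{tensor induction}\Longrightarrow\text{Hilbert modular form}.
 \end{aligned}
\]
The two finite calculations are deferred to Appendices~\ref{app:sums}
and~\ref{app:traces}.

The digit-transfer operator and the computation of its traces at fixed points
are due to Zheng \cite{Zheng}, who treats the parameters
$(\frac12,\frac12,\frac12)$ at $z=1$. We prove the version we need, using
Serre's Fredholm theory \cite{Serre}. Our summation formulas are
Wilf--Zeilberger identities for the balanced ${}_3F_2$. The device of taking
two parameters that differ by $\frac12$ is from Au \cite{Au}. The modularity
theorems we use are quoted from \cite{AKT,BLGG,BLGGT,DG,KW}.

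\section{The hypergeometric Galois representation}

Let $m$ be the least common denominator of $\bal$. A prime $p$ is \emph{good}
if $p\nmid m$ and both $z$ and $1-z$ are $p$-adic units. We write
$\langle\cdot\rangle$ for the fractional part, $[\,\cdot\,]$ for the indicator
of a condition, and $\omega$ for the Teichm\"uller character. Let $p\nmid m$,
$q=p^r$ and $t\in\F_q^\times$. By the Gross--Koblitz formula, the finite
hypergeometric sum of \cite{BCM} is
\begin{equation}\label{eq:Hq}
 H_q(t)=\frac1{1-q}\sum_{j=0}^{q-2}\omega(t)^j\prod_{i=0}^{r-1}
 \prod_{\alpha\in\bal}
 \frac{\Gamma_p(\langle\alpha-x_i\rangle)\,\Gamma_p(1)}
      {\Gamma_p(\alpha)\,\Gamma_p(1-x_i)}\,(-p)^{[\alpha<x_i]},
 \qquad x_i=\Bigl\langle\frac{p^ij}{q-1}\Bigr\rangle;
\end{equation}
see \cite[Sec.~2]{CKR}. By definition
$L_p(X)=\exp(-\sum_{r\ge1}H_{p^r}(z)X^r/r)$.

When all the parameters equal $\frac12$, one has $H_q(1/t)=\phi(-t)H_q(t)$
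with $\phi$ the quadratic character (Appendix~\ref{app:traces}). Entries 2
and 3 thus have the same Euler factors as entries 1 and 4, and we omit them
from now on.

Frobenius elements $\Fr_p$ are geometric. The $\ell$-adic cyclotomic character
is $\chi$, of Hodge--Tate weight $-1$, and $\eps$ is the quadratic character
of $F$. The following facts are known; see \cite[Sec.~8.4]{Katz},
\cite{BCM}, \cite{Fed} and \cite[Secs.~3--5]{RRV}.

\begin{proposition}\label{prop:known}
For every prime $\ell$ there is a lisse $\Q_\ell$-sheaf $\HH$ of rank five on
$\mathbb P^1\setminus\{0,1,\infty\}$ over $\Z[1/m\ell]$ with these properties.
\begin{enumerate}
\item[(a)] It is pure of weight $4$, and $\HH(2)$ is orthogonal. The trace of
Frobenius on its middle extension at $t\in\F_q^\times$ is $H_q(t)$.
\item[(b)] Its local monodromy is tame. At $0$ it is a single unipotent Jordan
block, and at $1$ it is a reflection.
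\item[(c)] The stalk $\HH_z$ is the $\ell$-adic realization of
$H(\bal\,|\,z)$. This motive has Hodge numbers $(1,1,1,1,1)$ and good
reduction at the good primes. In particular $\HH_z$ is de Rham at $\ell$, and
crystalline if $\ell$ is good.
\end{enumerate}
\end{proposition}

Let $\rho$ be the semisimplification of $\HH_z(2)$. We form it by projecting
to a Levi subgroup of the orthogonal group, which changes neither the
determinant nor the spinor norm. The Hodge--Tate weights of $\rho$ are
$0,\pm1,\pm2$.

\begin{lemma}\label{lem:spinor}
One has $\det\rho=\eps$. On $G_F$ the spinor norm of $\rho$ is $\chi$ modulo
squares.
\end{lemma}
\begin{proof}
In characteristic $p\nmid m\ell$, the middle extension of $\HH$ has Euler
characteristic $-1$ on $\mathbb G_m$. Its $H^1_c$ is therefore a line, equal
to the space of inertia invariants at $0$. By \eqref{eq:Hq}, Frobenius acts on
this line by $-\sum_tH_p(t)=1$. It follows from (b) that $G_\Q$ acts on the
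nearby cycles of $\HH(2)$ at $0$ through a Borel subgroup, with diagonal
$(\chi^2,\chi,1,\chi^{-1},\chi^{-2})$. This action has determinant $1$ and
spinor norm $\chi^3$.

The determinant and the spinor norm take values in groups of exponent two and
kill unipotent elements. So they define characters of
$\pi_1(\mathbb A^1_\Q\setminus\{1\})$. Such a character is the product of its
value at $t=0$ and a character of the covering $\sqrt{1-t}$. For the
determinant, the second factor is nontrivial by (b). Now put $t=z$.
\end{proof}

\section{Digit transfer and the Euler factor}\label{sec:transfer}

Let $p\nmid m$, and suppose that $z$ is a $p$-adic unit. For
$\alpha\in\Z_p$ define $\alpha'\in\Z_p$ and
$r_\alpha\in\{0,\dots,p-1\}$ by $p\alpha'=\alpha+r_\alpha$. The map
$\alpha\mapsto\alpha'$ permutes $\bal$ and fixes $1$. For integers $a\ge0$ and
$0\le d<p$, separating the multiples of $p$ gives
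\begin{equation}\label{eq:poch}
 (\alpha)_{pa+d}=(-1)^{pa+d}p^a(\alpha')_a\,
 \frac{\Gamma_p(\alpha+pa+d)}{\Gamma_p(\alpha)}\,
 \bigl(p(\alpha'+a)\bigr)^{[d>r_\alpha]}.
\end{equation}
Hence $B_n=A_nz^n$ satisfies $B_{pa+d}=B_aw_d(a)$, where
\[
 w_d(a)=z^{(p-1)a+d}\prod_{\alpha\in\bal}
 \frac{\Gamma_p(\alpha+pa+d)\,\Gamma_p(1)}{\Gamma_p(\alpha)\,\Gamma_p(1+pa+d)}
 \bigl(p(\alpha'+a)\bigr)^{[d>r_\alpha]}.
\]
Put $\OO=\Z_p\langle a\rangle$. As $p$ is odd, $z^{(p-1)a}\in1+p\OO$ and
$\Gamma_p(x+pa)\in\Gamma_p(x)+p\OO$ for $x\in\Z_p$ \cite[Ch.~VII]{Robert}.
Thus $w_d\in B_d+p\OO$. The operator
\[
 (Tg)(a)=\sum_{d=0}^{p-1}w_d(a)\,g(pa+d)
\]
is completely continuous on $\Q_p\langle a\rangle$. Grouping terms by their
last digit $s$ times gives
\begin{equation}\label{eq:Sps}
 S(p^s)=(T^sP)(0),\qquad\text{where } S(n)=\sum_{k=0}^{n-1}B_kP(k).
\end{equation}

\begin{proposition}[Fredholm determinant]\label{prop:fredholm}
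One has
\[
 \det(1-XT)=L_p(X)\prod_{j\ge5}(1-p^jX),
 \qquad H_p(z)\equiv\sum_{k=0}^{p-1}B_k\pmod p .
\]
\end{proposition}
\begin{proof}
Let $q=p^r$. The operator $T^r$ is a sum over digit strings
$(d_0,\dots,d_{r-1})$. With $a_0=a$ and $a_{i+1}=pa_i+d_i$, the corresponding
summand sends $g$ to $g(a_r)\prod_iw_{d_i}(a_i)$. Here $a_r=qa+j$, and $j$
runs through $0,\dots,q-1$. In the basis of powers of $a+j/(q-1)$ the summand
is triangular. Its trace is $(1-q)^{-1}\prod_iw_{d_i}(a_i)$, evaluated at the
fixed point $a=-j/(q-1)$. At that point $a_i=-x_i$, with $x_i$ as in
\eqref{eq:Hq} if $j<q-1$, and with $x_i=1$ if $j=q-1$.

The powers of $z$ multiply to $\omega(z)^j$, because
$\sum_i(a_{i+1}-a_i)=0$. To treat the remaining factors, fix $\alpha$ and $i$
and put
\[
 y=\alpha'-x_i,\qquad e=d_i-r_\alpha,\qquad y^+=\alpha-x_{i+1}=py+e.
\]
Both $y$ and $y^+$ lie in $(-1,1)$. Let $\delta(y)=y$ if $y<0$, and
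$\delta(y)=1$ otherwise. We claim that
\begin{equation}\label{eq:carry}
 \Gamma_p(y^+)(py)^{[e>0]}
 =(-1)^{[y^+<0]}\,p^{[y<0]}\,\Gamma_p(\langle y^+\rangle)\,
 \frac{\delta(y)}{\delta(y^+)}.
\end{equation}
If $e\ne0$, then $y^+$ is a $p$-adic unit, and $y<0$ exactly when $e>0$. The
claim follows from $\Gamma_p(y^++1)=-y^+\Gamma_p(y^+)$. If $e=0$, then
$y^+=py$, and it follows from $\Gamma_p(y^++1)=-\Gamma_p(y^+)$.

As $\alpha$ and $i$ vary, $y$ and $y^+$ run through the same multiset. So the
factors $\delta$ cancel in the product of the identities \eqref{eq:carry}. For
$j<q-1$ we obtain the $j$th term of \eqref{eq:Hq}. For $j=q-1$ we obtain
$q^5$, since $\Gamma_p(1)=-\Gamma_p(0)$. Therefore
\[
 \Tr(T^r)=H_q(z)+\frac{q^5}{1-q}.
\]
This gives the determinant \cite{Serre}. The case $r=1$ and the relation
$w_d\in B_d+p\OO$ give the congruence.
\end{proof}

\begin{corollary}\label{cor:eigenvalue}
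If $S(p^s)/p^{2s}$ has a nonzero limit in $\Q_p$, then $L_p(p^{-2})=0$.
\end{corollary}
\begin{proof}
Put $D(X)=\det(1-XT)$ and $G(X)=\sum_sS(p^s)X^s$. The Fredholm resolvent
$D(X)(1-XT)^{-1}$ is entire \cite{Serre}, so $DG$ is entire by
\eqref{eq:Sps}. The series $(1-p^2X)G(X)$ converges at $X=p^{-2}$, and its
value there is the given limit. Evaluating $(1-p^2X)DG$ at this point in two
ways gives $D(p^{-2})=0$. The factors $1-p^jX$ with $j\ge5$ do not vanish
there.
\end{proof}

\section{The limit of the truncated sums}\label{sec:limit}

For a triple $\ba=(a_1,a_2,a_3)$ with sum $1$, put
\[
 \tau(\ba;k)=\frac{(a_1)_k(a_2)_k(a_3)_k}{k!^3},\qquad
 \Sigma(\ba;K)=\sum_{k=0}^{K-1}\tau(\ba;k).
\]

\begin{lemma}[Finite summation]\label{lem:sum}
For every $n\ge1$,
\begin{equation}\label{eq:sum}
 S(n)=\kappa\,n^2b^n\frac{(1/2)_n^2}{n!^2}\,\Sigma(\ba(n);\mu n),
\end{equation}
with the following data.
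\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
 \text{entries}&\ba(n)&b&(\mu,\kappa)\\ \hline
 1,\ 11&(n,\ \frac34-\frac n2,\ \frac14-\frac n2)&1/4&(1,16),\ (2,768)\\
 4&(n,\ n,\ 1-2n)&16&(1,8)\\
 5,\ 8&(2n,\ \frac12-n,\ \frac12-n)&1/16&(1,192),\ (2,128)\\
 6,\ 7&(\frac n2,\ \frac12-n,\ \frac12+\frac n2)&4&(1,3),\ (2,40)\\
 10&(n,\ \frac12-n,\ \frac12)&1&(2,48)
\end{array}
\]
\end{lemma}

The proof is in Appendix~\ref{app:sums}.

\begin{proposition}\label{prop:limit}
For every good prime $p\ge7$, the sequence $S(p^s)/p^{2s}$ converges to a
$p$-adic unit. Hence $\Fr_p$ has the eigenvalue $1$ on $\rho$ if also
$p\ne\ell$.
\end{proposition}
\begin{proof}
Put $N=p^s$. Each factor $(a_i)_k/k!$ lies in $\Z_p$. The first entry of
$\ba(N)$ lies in $N\Z_p$, and
$(a_1)_k/k!=(a_1/k)\cdot(a_1+1)_{k-1}/(k-1)!$. Thus
\begin{equation}\label{eq:small}
 \tau(\ba(N);k)\in(N/k)\,\Z_p\qquad(k\ge1).
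\end{equation}
The map $\alpha\mapsto\alpha'$ carries $\ba(pN)$ to $\ba(N)$ up to order.
Since $\Gamma_p$ is $1$-Lipschitz, \eqref{eq:poch} with $d=0$ gives
\[
 \tau(\ba(pN);pk)\in\tau(\ba(N);k)\,(1+pk\Z_p).
\]
By \eqref{eq:small}, these two terms are congruent modulo $pN$. The terms
$\tau(\ba(pN);k)$ with $p\nmid k$ vanish modulo $pN$, again by
\eqref{eq:small}. Therefore
\[
 \Sigma(\ba(pN);\mu pN)\equiv\Sigma(\ba(N);\mu N)\pmod{pN}.
\]
By \eqref{eq:poch} and Euler's theorem, the factor $b^n(1/2)_n^2/n!^2$ also
takes congruent values at $n=pN$ and $n=N$. So $S(p^s)/p^{2s}$ is a Cauchy
sequence. It is congruent modulo $p$ to $S(1)=P(0)$, which is a unit. Now
apply Corollary~\ref{cor:eigenvalue}.
\end{proof}

\section{From Frobenius eigenvalues to a Tate class}\label{sec:split}

Every element of $\SO_5$ has the eigenvalue $1$, so
Proposition~\ref{prop:limit} says nothing at primes split in $F$. Its force is
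at the inert primes, where the determinant is $-1$.

\begin{proposition}[Splitting]\label{prop:split}
There is an orthogonal decomposition $\rho=1\oplus W$, with $\dim W=4$ and
$\det W=\eps$.
\end{proposition}
\begin{proof}
Let $G$ be the Zariski closure of the image of $\rho$ over
$\overline\Q_\ell$. It is reductive. By Proposition~\ref{prop:limit} and
Chebotarev's theorem, every element of $G$ has the eigenvalue $1$. In
particular $-1\notin G$.

By Sen's theorem, a maximal torus $\TT$ of $G^0$ contains a cocharacter with
weights $0,\pm1,\pm2$. The weights of $\TT$ are thus $0,\pm e_1,\pm e_2$, and
they are distinct. Let $U$ be the irreducible $G^0$-constituent containing the
weight $0$. It is $G$-stable and nondegenerate, of odd dimension.

Suppose $\dim U=5$. Then $G^0$ is $\SO_5$ or the principal $\PGL_2$. Both have
normalizer $G^0\times\{\pm1\}$ in $\mathrm O_5$. Since $\eps\ne1$, this gives
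$-1\in G$, which is impossible.

Suppose $\dim U=3$. Then $G^0=\SO(U)\times\SO(U^\perp)$. Let $\eta$ be the
determinant on $U^\perp$. If $\eps(g)=-1$ and $\eta(g)=1$, then $-1\in gG^0$.
Hence $\eta=-1$ wherever $\eps=-1$, which forces $\eta=\eps$. So $U^\perp$ is
induced from a de Rham character $\psi$ of $G_F$ whose conjugate is
$\psi^{-1}$. As $F$ is real, $\psi$ is a power of $\chi$ times a character of
finite order, and so it has finite order. This contradicts the nonzero
Hodge--Tate weights of $U^\perp$.

Therefore $U$ is a character $\eta$ with $\eta^2=1$. Put $W=U^\perp$, and
suppose $\eta\ne1$. Choose $g\in G$ normalizing $\TT$ with
$\eta(g)=\eps(g)=-1$. Then $g$ has determinant $1$ on $W$, and every element
of $g\TT$ has the eigenvalue $1$ on $W$. The element $g$ acts on $e_1,e_2$ by
a signed permutation $w(g)$ with an even number of sign changes. If $w(g)=1$,
the eigenvalues of $gt$ on $W$ are constants times $e_i(t)^{\pm1}$. If $w(g)$
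exchanges $e_1$ and $\pm e_2$, their squares are constants times
$(e_1\pm e_2)(t)^{\pm1}$. In both cases a generic $gt$ does not have the
eigenvalue $1$. Hence $w(g)=-1$ for every such $g$.

The Weyl group of $G^0$ acts faithfully on the weights, so it must be trivial,
and $G^0=\TT$. On an open subgroup, $\rho$ is then a sum of algebraic Hecke
characters of weight zero. Complex conjugation $c$ inverts such characters up
to finite order, so $w(c)=-1$. Thus $\det W(c)=1$, and $\eta(c)=\eps(c)=1$.
But then $\eta(gc)=\eps(gc)=-1$ and $w(gc)=1$, a contradiction. Hence
$\eta=1$.
\end{proof}

\section{The two-dimensional representation}\label{sec:V}

From now on $\ell$ is odd. Put $E=F\otimes\Q_\ell$, with conjugation
$x\mapsto\bar x$ and norm $\mathrm N$, and write $F=\Q(\sqrt d)$.

\begin{lemma}\label{lem:form}
The quadratic space $W$ is isotropic of discriminant $d$. A complex
conjugation $c$ has trace $0$ on $W$.
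\end{lemma}
\begin{proof}
The Hodge numbers give $\tr\rho(c)=\pm1$, and $\det\rho(c)=1$. So $c$ has
exactly two eigenvalues $-1$. The discriminant of their eigenspace is the
spinor norm of $c$, which is $-1$ by Lemma~\ref{lem:spinor}. This plane is
therefore hyperbolic.

In the quadratic $\Q_\ell$-space $D_{\mathrm{dR}}(W)$, the subspace
$\mathrm{Fil}^1$ is a totally isotropic plane. So $D_{\mathrm{dR}}(W)$ has
square discriminant. Its top exterior power is spanned by $\sqrt d\otimes e$,
where $e$ spans $\Lambda^4W=\eps$. Hence $W$ has discriminant $d$.
\end{proof}

It follows that $W$ is similar to the space of Hermitian $2\times2$ matrices
$Y$ over $E$, with the determinant form. Thus
\[
 \SO(W)=\{x\in\GL_2(E):\det x\in\Q_\ell^\times\}/\Q_\ell^\times,
\]
acting by $Y\mapsto xY\,{}^t\bar x/\det x$. The spinor norm is $\det x$, and
$\mathrm O(W)$ is generated by $\SO(W)$ and $Y\mapsto\bar Y$. By
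Lemma~\ref{lem:spinor}, each $g\in G_F$ has a representative $x(g)$, unique up
to sign, with
\[
 \det x(g)=\chi(g)^{-3}.
\]
Put $u(g)=(\tr x(g))^2/\det x(g)$. For a good prime $p\ne\ell$ put
\[
 t_p=\tr W(\Fr_p)=H_p(z)/p^2-1.
\]
If $p$ is inert in $F$, the eigenvalues of $W(\Fr_p)$ are
$1,-1,\beta,\beta^{-1}$ for some $\beta$. We obtain
\begin{equation}\label{eq:tp}
 \mathrm N(\tr x(\Fr_p))=p^3t_p\quad(p\text{ split}),\qquad
 u(\Fr_p^2)=t_p^2\quad(p\text{ inert}).
\end{equation}
For complex conjugation, $\tr x(c)=0$ and $\det x(c)=-1$.

Fix a factor $E_\lambda$ of $E$, with residue field $\kk$. Let
$\sigma:G_F\to\PGL_2(E_\lambda)$ be the homomorphism defined by $x$, and let
$\bar\sigma:G_F\to\PGL_2(\kk)$ be its reduction.

\begin{proposition}\label{prop:V}
There is a geometric, totally odd lift $V:G_F\to\GL_2(\overline\Q_\ell)$ of
$\sigma$, with Hodge--Tate weights $\{0,3\}$ and $\{1,2\}$ at the two
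embeddings of $F$, such that
\begin{equation}\label{eq:asai}
 W\otimes\overline\Q_\ell\simeq\As(V)(3).
\end{equation}
Here $\As$ denotes tensor induction from $G_F$ to $G_\Q$.
\end{proposition}
\begin{proof}
On $G_F$, the representation $\Lambda^2W$ is the sum of $\ad\sigma$ and its
conjugate. So $\ad\sigma$ is de Rham, with weights $\{0,\pm3\}$ at one
embedding and $\{0,\pm1\}$ at the other. By Tate's theorem
$H^2(G_F,\Q/\Z)=0$, we can multiply $x$ by roots of unity to obtain a
representation $V$, unramified almost everywhere. Its determinant is
$\chi^{-3}$ times a character of finite order. Its Sen weights are $\{0,3\}$
and $\{1,2\}$. These are integers, so $V$ is de Rham by Wintenberger's theorem
on lifting through a central isogeny; see \cite{Win} and
\cite[Sec.~3.2]{Pat}. It is totally odd because $\tr x(c)=0$.

Both $W$ and $\As(V)$ give homomorphisms
$G_\Q\to(\PGL_2\times\PGL_2)\rtimes\Z/2$ lying over $\eps$. Up to conjugacy,
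such a homomorphism is determined by its first component on $G_F$. Hence
\eqref{eq:asai} holds up to a twist, which has finite order by comparison of
determinants. Since $F$ is real, the transfer
$G_\Q^{\mathrm{ab}}\to G_F^{\mathrm{ab}}$ is injective. We can therefore absorb
the twist into $V$.
\end{proof}

\begin{lemma}[Structure at $\ell$]\label{lem:local}
Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] The prime $\ell\ge5$ is good.
\item[(b)] One has $\ell\nmid m$, the number $z$ is an $\ell$-adic unit, and
$\sum_{k<\ell}B_k\not\equiv0\pmod\ell$.
\end{enumerate}
Then $V$ is potentially diagonalizable at every place $v\mid\ell$. In case
(a), $V|_{G_{F_v}}$ is a twist of a crystalline representation by a character
of finite order.
\end{lemma}
\begin{proof}
In case (a), $\ad V$ is crystalline by Proposition~\ref{prop:known}(c). So the
Weil--Deligne representation of $V$ has no monodromy and scalar inertia, which
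gives the last assertion. The field $F_v$ is unramified, and the weights
differ by at most $3\le\ell-2$. Now apply \cite[Lemma~1.4.3(2)]{BLGGT}.

In case (b), first consider the $\ell'$-adic realization $\HH_z$, for a prime
$\ell'\ne\ell$. If $z\not\equiv1\pmod\ell$, it is unramified at $\ell$. If
$z\equiv1$, inertia acts through the reflection of
Proposition~\ref{prop:known}(b). In both cases there is an unramified
subrepresentation on which Frobenius has trace $H_\ell(z)$. This is an
$\ell$-adic unit by Proposition~\ref{prop:fredholm}. So some Frobenius
eigenvalue has $\ell$-adic valuation at most $0$.

The compatible system $\HH_z$ is pure, regular and oddly self-dual. By
\cite[Thm.~A]{PT} it becomes automorphic over some number field. There
local--global compatibility holds also at the places above $\ell$
\cite{Car}. Thus the $\ell$-adic representation $\rho(-2)$ is crystalline over
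a finite extension of $\Q_\ell$, and its smallest slope is at most $0$. Its
Hodge--Tate weights are $0,\dots,4$. By weak admissibility it contains an
unramified line.

Over that extension, then, $W$ has a stable line of weight $-2$, which is
necessarily isotropic. The isotropic vectors in the tensor product
\eqref{eq:asai} are the pure tensors. Hence $V$ is potentially crystalline and
potentially reducible at $v$, and \cite[Lemma~1.4.3(1)]{BLGGT} applies.
\end{proof}

\section{The residual representations}\label{sec:residual}

For each entry we now fix $\ell$ as in Table~\ref{tab:traces}. The traces
listed there are explained in Appendix~\ref{app:traces}.

\begin{table}[ht]
\centering
\begin{tabular}{rclrlrr}
\toprule
entry&$\ell$&$\ell$ in $F$&$p$&$p$ in $F$&$H_p(z)$&$t_p\bmod\ell$\\
\midrule
1&3&inert&19&split&$-39$&$2$\\
 & & &11&split&$105$&$2$\\
4&3&inert&23&split&$209$&$1$\\
\midrule
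5&7&split&13&inert&$291$&$3$\\
8&7&split&23&inert&$1423$&$3$\\
10&7&split&5&inert&$-3$&$0$\\
11&7&split&17&inert&$436$&$0$\\
\midrule
6&7&ramified&19&split&$577$&$5$\\
7&23&ramified&11&split&$-35$&$20$\\
\bottomrule
\end{tabular}
\caption{The auxiliary primes.}\label{tab:traces}
\end{table}

Lemma~\ref{lem:local}(a) applies to entries 5, 8, 10 and 11.
Lemma~\ref{lem:local}(b) applies to entries 1, 4, 6 and 7, where
$\sum_{k<\ell}B_k$ is congruent modulo $\ell$ to $2$, $2$, $3$ and $10$
respectively.

\begin{lemma}\label{lem:irreducible}
The reduction $\bar V$ is irreducible on $G_{F(\zeta_\ell)}$. If $\ell=3$, the
projective image of this group contains an element of order $5$.
\end{lemma}
\begin{proof}
The two eigenlines of $\bar\sigma(c)$ are $\kk$-rational. So $\bar V$ is
irreducible if some element has irreducible characteristic polynomial over
$\kk$; call such an element \emph{nonsplit}. Suppose that $\bar V$ is
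irreducible but becomes reducible over the cyclic extension $F(\zeta_\ell)$.
Then it is induced from the quadratic subextension $K=F(\sqrt{-\ell})$, and
$u\equiv0$ outside $G_K$. It therefore suffices to find a nonsplit element,
and an element outside $G_K$ with $u\not\equiv0$.

\emph{The inert case.} Here $\kk=\F_9$. Take $p=19$ for entry 1 and $p=23$ for
entry 4. Then $p^3t_p\equiv-1\pmod3$. By \eqref{eq:tp}, the reduction of
$\tr x(\Fr_p)$ has order $8$ in $\F_9^\times$. Hence $u^2-3u+1\equiv0$, which
means that $\bar\sigma(\Fr_p)$ has order $5$. This element is nonsplit, and
its square comes from $G_{F(\zeta_3)}$. For the second element take $p=11$ and
$p=23$ respectively. These primes are $2$ modulo $3$ and have
$t_p\not\equiv0$.

\emph{The split case.} Here $\kk=\F_7$. For the listed prime, $t_p^2-4$ is $5$
or $3$ modulo $7$. Neither is a square, so $\Fr_p^2$ is nonsplit by
\eqref{eq:tp}. Let $v\mid7$ be the place where $V$ has weights $\{1,2\}$. By
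Lemma~\ref{lem:local}(a) and Fontaine--Laffaille theory, a generator of tame
inertia at $v$ has eigenvalues whose ratio has order $6$ or $8$. So
$u\not\equiv0$ on it. It lies outside $G_K$, because $K/F$ is ramified at $v$.

\emph{The ramified case.} Here $\kk=\F_\ell$ and conjugation is trivial on
$\kk$, so \eqref{eq:tp} gives $u(\Fr_p)\equiv t_p$. For the listed prime, $p$
is a nonresidue modulo $\ell$, while $t_p-4$ is a nonzero square. Thus $\Fr_p$
is nonsplit. It also lies outside $G_K$ and has $u\not\equiv0$.
\end{proof}

\begin{lemma}\label{lem:residual}
The representation $\bar V$ is modular.
\end{lemma}
\begin{proof}
Allen, Khare and Thorne \cite[Thm.~2.12]{AKT} prove that an absolutely
irreducible, totally odd homomorphism $G_F\to\PGL_2(\kk)$, with $F$ totally
real, is automorphic in the following two cases. Either $\kk=\F_9$ and the
determinant modulo squares is totally even, or $\kk=\F_7$ and it is totally
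odd. The determinant of $\bar\sigma$ is the class of $\chi$. It is trivial
over $\F_9$ and totally odd over $\F_7$. This settles the inert and split
cases.

In the ramified case, $\mathrm O(W)$ acts on the tree of $\PGL_2(E)$ through
linear and conjugate-linear maps. It preserves the parity of vertices, since
elements of $\Q_\ell^\times$ have even valuation in $E$. The compact group
$G_\Q$ therefore fixes a vertex. Conjugation is trivial on $\kk$, so $G_\Q$
acts on the neighbours of that vertex through $\PGL_2(\kk)$. Thus $\bar\sigma$
extends to $G_\Q$. By Tate's theorem the extension lifts to an odd irreducible
representation $G_\Q\to\GL_2(\overline\F_\ell)$. This is modular by Serre's
conjecture \cite{KW}. Quadratic base change and a twist give the result.
\end{proof}

\section{Automorphy lifting and proof of the theorem}

We use the following known lifting theorem.

\begin{theorem}\label{thm:lifting}
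Let $F$ be totally real and let $\ell\ne2,5$. Let
$V:G_F\to\GL_2(\overline\Q_\ell)$ be geometric and totally odd, with distinct
Hodge--Tate weights, and potentially diagonalizable above $\ell$. Suppose that
$\bar V$ is modular and is irreducible on $G_{F(\zeta_\ell)}$. If $\ell=3$,
suppose also that the projective image of that group is not $\PSL_2(\F_3)$.
Then $V$ is modular.
\end{theorem}

This is the two-dimensional case of the theorem of Dieulefait and Gee
\cite{DG}, applied over a suitable solvable CM extension and followed by
descent \cite[Lemma~2.2.2]{BLGGT}. Its adequacy hypothesis holds by
\cite[Prop.~2.1.1]{BLGG}. The ordinary automorphic lift that it requires is
supplied by \cite[Thm.~2.1.2]{BLGG}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:V} and Lemmas~\ref{lem:local},
\ref{lem:irreducible} and~\ref{lem:residual} verify all the hypotheses of
Theorem~\ref{thm:lifting}. So $V$ is attached to a Hilbert cuspidal eigenform
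$f$ over $F$. Its Hodge--Tate weights $\{1,2\}$ and $\{0,3\}$ show that $f$ has
weight $(2,4)$. By Proposition~\ref{prop:split} and \eqref{eq:asai},
\[
 \HH_z^{\mathrm{ss}}\otimes\overline\Q_\ell
 \simeq\overline\Q_\ell(-2)\oplus\As(V)(1).
\]
This is \eqref{eq:main} for every good $p\ne\ell$. Both sides belong to
compatible systems. By Chebotarev's theorem the same isomorphism holds, after
semisimplification, at any other prime $\ell'$. This gives \eqref{eq:main} for
$p=\ell$ when $\ell$ is good.
\end{proof}

\section{The remaining entries}

Sections~\ref{sec:transfer} and~\ref{sec:split} do not depend on the
particular entry, apart from a quadratic twist in some cases. For entries 9
and 12--15 we have no analogue of Lemma~\ref{lem:sum}, and we prove neither
the splitting nor modularity. The splitting would follow from the nonzero
limit in Proposition~\ref{prop:limit}, twisted by the quadratic character that
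appears in the supercongruences conjectured in \cite{Zud}. Modularity would
still require a suitable prime $\ell$.

\appendix
\section{The finite summation formulas}\label{app:sums}

We prove Lemma~\ref{lem:sum}. Let $a_1+a_2+a_3=1$ and
$\ba^+=(a_1+1,a_2-1,a_3)$. Then
\begin{equation}\label{eq:move}
 \frac{(a_2-1)^2}{a_1^2}\,\Sigma(\ba^+;K)-\Sigma(\ba;K)
 =\frac{(a_1-a_2+1)K^3}{a_1^3\,(a_2-1+K)}\,\tau(\ba;K).
\end{equation}
Indeed, both sides vanish at $K=0$. Put $e=a_2-1$. After division by
$\tau(\ba;K)$, the equality of their first differences reduces to
\[
 (K+a_1)(K+a_3)(K+e)-K^3=-(a_1^2+a_1e+e^2)K-a_1e(a_1+e),
\]
which holds because $a_1+a_3+e=0$. No denominator vanishes in our
applications.

Call the passage from $\ba$ to $\ba^+$ the move $(1,2)$, and define the other
moves by symmetry. Up to order, $\ba(n+1)$ is obtained from $\ba(n)$ by
\begin{itemize}
\item the move $(1,2)$ for entries 1, 6, 7, 10 and 11;
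\item the moves $(1,2)$ and $(1,3)$ for entries 5 and 8;
\item the moves $(1,3)$ and $(2,3)$ for entry 4.
\end{itemize}
Put $C(n)=\kappa n^2b^n(1/2)_n^2/n!^2$, and let $R(n)$ be the right side of
\eqref{eq:sum}. In every case the factors $(a_j-1)^2/a_i^2$ of the moves
multiply to $b(n+\frac12)^2/n^2=C(n+1)/C(n)$.

Apply \eqref{eq:move} with $K=\mu n$ to each move, and then add the $\mu$ new
terms of the sum. This writes $R(n+1)-R(n)$ as a sum of at most four rational
multiples of $C(n)\tau(\ba(n);\mu n)$. The multiplication formula for
Pochhammer symbols gives
\[
 C(n)\,\tau(\ba(n);\mu n)=\nu\,n^2B_n,
\]
with the constant $\nu$ shown below. The resulting expressions for
$(R(n+1)-R(n))/B_n$ are
\[
\renewcommand{\arraystretch}{2}
\begin{array}{r|r|l}
\text{entry}&\nu&(R(n+1)-R(n))/B_n\\ \hline
1&8&\dfrac{8n^2(6n+1)-(2n+1)^3}{2n-1}\\
4&1&-3n^2+\dfrac{32(2n+1)^3-16n^2(3n+1)}{n+1}\\
5&128&-16n^2(6n+1)-36n^3(2n+1)+3(2n+1)^3(3n+1)\\
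6&1&-8n^2(3n+1)+3(2n+1)^3\\
7&8&\dfrac{512n^2(3n+1)-40(2n+1)^3}{2n-1}-5(5n+1)(5n+2)\\
8&64&\dfrac{64n^2(6n+1)}{2n-1}
 +\dfrac{2(2n+1)^3(4n+1)-192n^3(2n+1)}{(2n-1)^2}+(2n+1)(4n+1)\\
10&16&\dfrac{128n^2(4n+1)-12(2n+1)^3}{2n-1}-3(3n+1)(4n+1)\\
11&256&\dfrac{2048n^2(6n+1)-48(2n+1)^3}{6n-1}-3(3n+1)(6n+1)
\end{array}
\]
Each expression equals the polynomial $P(n)$ of Table~\ref{tab:data}. Also
$R(1)=P(0)$ in each case. The lemma follows by induction.

\section{The finite table of traces}\label{app:traces}

Formula \eqref{eq:Hq} makes sense for any number of parameters. Orthogonality
of characters gives
\[
 H_q(\bal_1\cup\bal_2;t)
 =-\sum_{y\in\F_q^\times}H_q(\bal_1;y)\,H_q(\bal_2;t/y).
\]
The basic case is $H_q(\frac12;t)=\phi(1-t)$. Since
$\phi(1-1/t)=\phi(-t)\phi(1-t)$, five-fold convolution gives the inversion
formula used in Section~2.

For the pairs $(\frac13,\frac23)$, $(\frac14,\frac34)$ and
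$(\frac16,\frac56)$, the value $H_p(t)$ is $p+1$ minus the number of
$\F_p$-points of the projective cubic
\[
 y^2+xy+\tfrac t{27}y=x^3,\qquad
 y^2+xy=x^3+\tfrac t{64}x,\qquad
 y^2+xy=x^3-\tfrac t{432},
\]
respectively. Apart from entry 7, every value in Table~\ref{tab:traces} is a
convolution of these integer-valued functions.

For entry 7 we use \eqref{eq:Hq} directly, with $q=11$. Modulo $11^3$, the
terms with $j=0,\dots,5$ are
\[
 1,\quad-581,\quad-93,\quad-506,\quad77,\quad-1210,
\]
and the other terms vanish. Their sum is $350$ modulo $11^3$, so
$H_{11}(z)\equiv-35$. Purity gives $|H_{11}(z)|\le605$, and therefore
$H_{11}(z)=-35$. Each of the nine values also satisfies the congruence of
Proposition~\ref{prop:fredholm}, which gives a separate check.

\begin{thebibliography}{99}

\bibitem{AKT} P.~B. Allen, C.~B. Khare and J.~A. Thorne, Modularity of
$\PGL_2(\F_p)$-representations over totally real fields, arXiv:2104.14732.

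\bibitem{Au} K.~C. Au, Wilf--Zeilberger seeds and non-trivial hypergeometric
identities, arXiv:2312.14051.

\bibitem{BLGG} T.~Barnet-Lamb, T.~Gee and D.~Geraghty, Congruences between
Hilbert modular forms: constructing ordinary lifts, II, arXiv:1205.4491.

\bibitem{BLGGT} T.~Barnet-Lamb, T.~Gee, D.~Geraghty and R.~Taylor, Potential
automorphy and change of weight, \emph{Ann. of Math.} 179 (2014).

\bibitem{BCM} F.~Beukers, H.~Cohen and A.~Mellit, Finite hypergeometric
functions, \emph{Pure Appl. Math. Q.} 11 (2015).

\bibitem{Car} A.~Caraiani, Monodromy and local-global compatibility for $l=p$,
\emph{Algebra Number Theory} 8 (2014).

\bibitem{ChuZhang} W.~Chu and W.~Zhang, Accelerating Dougall's
${}_5F_4$-sum and infinite series involving $\pi$, \emph{Math. Comp.} 83
(2014).

\bibitem{CKR} E.~Costa, K.~S. Kedlaya and D.~Roe, Hypergeometric
$L$-functions in average polynomial time, in \emph{ANTS XIV}, Open Book Ser. 4
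(2020).

\bibitem{DPVZ} L.~Demb\'el\'e, A.~Panchishkin, J.~Voight and W.~Zudilin,
Special hypergeometric motives and their $L$-functions: Asai recognition,
\emph{Exp. Math.} 31 (2022); arXiv:1906.07384.

\bibitem{DG} L.~Dieulefait and T.~Gee, Automorphy lifting for small $l$,
arXiv:1209.5105.

\bibitem{Fed} R.~Fedorov, Variations of Hodge structures for hypergeometric
differential operators and parabolic Higgs bundles, \emph{Int. Math. Res.
Not.} (2018).

\bibitem{Gu02} J.~Guillera, Some binomial series obtained by the WZ-method,
\emph{Adv. in Appl. Math.} 29 (2002).

\bibitem{Gu11} J.~Guillera, A new Ramanujan-like series for $1/\pi^2$,
\emph{Ramanujan J.} 26 (2011).

\bibitem{GZ} J.~Guillera and W.~Zudilin, ``Divergent'' Ramanujan-type
supercongruences, \emph{Proc. Amer. Math. Soc.} 140 (2012).

\bibitem{Katz} N.~M. Katz, \emph{Exponential Sums and Differential Equations},
Ann. of Math. Stud. 124, Princeton, 1990.

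\bibitem{Kerr} M.~Kerr, Three vignettes on hypergeometric normal functions,
arXiv:2602.04128.

\bibitem{KW} C.~Khare and J.-P. Wintenberger, Serre's modularity conjecture
(I), (II), \emph{Invent. Math.} 178 (2009).

\bibitem{Kri} M.~Krishnamurthy, The Asai transfer to $\GL_4$ via the
Langlands--Shahidi method, \emph{Int. Math. Res. Not.} (2003).

\bibitem{Pat} S.~Patrikis, Variations on a theorem of Tate, \emph{Mem. Amer.
Math. Soc.} 258 (2019).

\bibitem{PT} S.~Patrikis and R.~Taylor, Automorphy and irreducibility of some
$l$-adic representations, \emph{Compos. Math.} 151 (2015).

\bibitem{Robert} A.~M. Robert, \emph{A Course in $p$-adic Analysis}, Springer,
2000.

\bibitem{RRV} D.~P. Roberts and F.~Rodriguez Villegas, Hypergeometric motives,
\emph{Notices Amer. Math. Soc.} 69 (2022); arXiv:2109.00027.

\bibitem{Serre} J.-P. Serre, Endomorphismes compl\`etement continus des
espaces de Banach $p$-adiques, \emph{Publ. Math. IH\'ES} 12 (1962).

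\bibitem{Win} J.-P. Wintenberger, Rel\`evement selon une isog\'enie de
syst\`emes $\ell$-adiques de repr\'esentations galoisiennes associ\'ees aux
motifs, \emph{Invent. Math.} 120 (1995).

\bibitem{Zheng} H.~Zheng, A two-step supercongruence for an Ap\'ery-like
sequence, arXiv:2609.23355.

\bibitem{Zud} W.~Zudilin, Ramanujan-type supercongruences, \emph{J. Number
Theory} 129 (2009).

\end{thebibliography}
\end{document}
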